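\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Four quadratic twists and the rank modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. and V. Dokchitser proved that the Mordell-Weil rank of elliptic curves
modulo 3, 4 or 5 cannot be written as a sum of local terms. Their proof
relies on machine computations of ranks over number fields. This note gives
an elementary proof, by hand, that uses four congruent number curves
over~$\Q$. The same argument works for every modulus $n>2$.
\end{abstract}

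\maketitle

The parity conjecture predicts that the rank of an elliptic curve $E$ over
a number field $K$ can be found modulo 2 by adding up contributions from
the completions of $K$, one for each local root number.
T. and V. Dokchitser \cite[Thm.~2]{DD} showed that for $n=3,4,5$
no local invariant $\lambda$ satisfies
$$
  \rk E/K \equiv \sum_v \lambda(E/K_v) \mod n
$$
for all $E$ and $K$. For the other $n>2$ they derived this from conjectures
on twists of elliptic curves. Our aim is to give a simpler proof of their
theorem, one that covers all $n>2$ at once and unconditionally
(Theorem~\ref{main}).

The only earlier proof that we know is the one in \cite{DD}, reproduced in
\cite[Thm.~8.18]{Dok}. It uses a separate Galois extension of $\Q$ for each
modulus, of degree 9, 8 and 25 respectively, over which a local formula
would force the rank of the curve 480a1 to be divisible by $n$. The work lies
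in finding these ranks. It is done in Magma, by 2-descent over
the minimal subfields: four cubic, seven quadratic and six quintic.

We stay over $\Q$, and exploit the fact that a local formula has only
finitely many non-zero terms for each curve. Take the quadratic twists of
$y^2=x^3-x$ by 2 and by 6, and twist both again by a prime $q$ chosen to
suit their non-zero terms. Then the twists by $2$ and $6q$ make the same
total contribution at every place as the twists by $6$ and $2q$
(Lemma~\ref{relation}). But the ranks of the first pair add up to 0, and
those of the second to 1 or 2 (Lemma~\ref{ranks}).
All we need is Dirichlet's theorem on primes in arithmetic progressions and
the textbook 2-descent, which here comes down to congruences modulo 8 and~3.

The idea of comparing quadratic twists place by place is taken from
\cite[Lemma~5]{DD}, where it yields congruences modulo powers of~2.
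What we add is to let the twists depend on $\lambda$; this gives a relation
that is valid for any modulus. The ranks themselves are classical:
that 2 is not a congruent number goes back to Fermat, and the same statement
for our $6q$ is a case of a result of J.~Lagrange \cite{Lag}.
We prove everything that we use about them.

\section{The rank modulo $n>2$ has no local formula}

\begin{definition}[{\cite[\S1]{DD}}]
Let $\Lambda$ be an invariant of elliptic curves over number fields, with
values in an abelian group $A$. It is a {\em sum of local invariants\/} if
there is an $A$-valued function $\lambda$ on isomorphism classes of elliptic
curves over local fields such that, for each $E/K$, only finitely many places
$v$ of $K$ have $\lambda(E/K_v)\ne0$, and
$$
  \Lambda(E/K)=\sum_v\lambda(E/K_v).
$$
\end{definition}

\begin{theorem}
\label{main}
For every $n>2$, the invariant $(\rk E/K \bmod n)\in\Z/n\Z$ is not a sum of
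local invariants. Consequently, neither is $\rk E/K\in\Z$.
\end{theorem}

\begin{notation}
For $d\in\Q^\times$ let $E_d/\Q$ be the elliptic curve
$$
  E_d:\ y^2=x(x+d)(x-d).
$$
We have $E_{-d}=E_d$, and $(x,y)\mapsto(u^2x,u^3y)$ takes $E_d$ to $E_{du^2}$.
So, up to isomorphism, $E_d/\Q_v$ does not change when $d$ is multiplied
by $-1$ or by a square in $\Q_v^\times$.
\end{notation}

\begin{lemma}
\label{relation}
If $\Lambda$ is a sum of local invariants, then there is a prime
$q\equiv7\bmod 24$ such that
$$
  \Lambda(E_2/\Q)+\Lambda(E_{6q}/\Q)=\Lambda(E_6/\Q)+\Lambda(E_{2q}/\Q).
$$
\end{lemma}

\begin{proof}
Write $\lambda_v(d)=\lambda(E_d/\Q_v)$, and let $S$ be the finite set of
primes $l>3$ for which $\lambda_l(2)$ or $\lambda_l(6)$ is non-zero.
By Dirichlet's theorem, there is a prime $q\equiv7\bmod24$ with
$q\equiv1\bmod l$ for all $l\in S$. It suffices to show that at every
place $v$,
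$$
  \lambda_v(2)+\lambda_v(6q)=\lambda_v(6)+\lambda_v(2q).
$$

If one of $\pm3,\pm q$ is a square in $\Q_v$, the two sides consist of the
same two terms. This is the case for $v\in S\cup\{3,\infty\}$, where $q$ is
a square; for $v=2$, where $-q$ is a square; and for $v=q$, where $-1$ is a
non-residue and so one of $\pm3$ is a square.

Otherwise $v$ is an odd prime outside $S$ modulo which 3 and $q$ are both
non-residues. Then $3q$ is a square in $\Q_v$, so
$\lambda_v(6q)=\lambda_v(2)=0$ and $\lambda_v(2q)=\lambda_v(6)=0$.
\end{proof}

\begin{lemma}
\label{ranks}
For every prime $q\equiv7\bmod24$,
$$
  \rk E_2/\Q=\rk E_{6q}/\Q=0,\qquad \rk E_6/\Q=1,\qquad \rk E_{2q}/\Q\le1.
$$
\end{lemma}

\begin{proof}
Let $d\in\{2,6,2q,6q\}$. By complete 2-descent \cite[Prop.~X.1.4]{Sil},
there is an injective homomorphism
$E_d(\Q)/2E_d(\Q)\to(\Q^\times/\Q^{\times2})^2$ with
$$
  (0,0)\mapsto(-1,d),\qquad (-d,0)\mapsto(-d,2),\qquad
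  (x,y)\mapsto(x,x+d)\ \text{ otherwise}.
$$
Its image has order $2^{2+\rk E_d/\Q}$ and is represented by pairs $(a,b)$
of square-free integers dividing $d$. The images of $(0,0)$ and $(-d,0)$
generate all four combinations of parities of $a$ and $b$. So the pairs in the
image with $a$ and $b$ both odd form a subgroup $H_d$ of order
$2^{\rk E_d/\Q}$. We claim that for $(a,b)\in H_d$,
\begin{enumerate}
\item[(i)] $b>0$;
\item[(ii)] $(a,b)\equiv(1,1)$ or $(5,5+d)\bmod 8$;
\item[(iii)] if $3\mid d$ and $b\equiv1\bmod3$, then $a\equiv1\bmod 3$.
\end{enumerate}
This is clear for $(1,1)$. Any other pair in $H_d$ comes from a point
$(x,y)$ with $y\ne0$, so that $x\in a\Q^{\times2}$ and $x+d\in b\Q^{\times2}$.

(i) The three factors $x-d<x<x+d$ have a positive product, so the largest
is positive.

(ii) Both $\ord_2x$ and $\ord_2(x+d)$ are even and $\ord_2d=1$, so
$\ord_2x\le0$. If $\ord_2x\le-2$, then $1\pm d/x\equiv1\bmod8$. Hence
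$x-d$, $x$ and $x+d$ lie in one class of $\Q_2^\times/\Q_2^{\times2}$, which
is trivial as their product is a square. Thus $a\equiv b\equiv1\bmod 8$.
If $\ord_2x=0$, then $1\equiv y^2=x(x^2-d^2)\equiv5x\bmod8$. Thus
$a\equiv x\equiv5$ and $b\equiv x+d\equiv5+d\bmod8$.

(iii) Here $x+d$ is a square in $\Q_3$, and therefore so is $x(x-d)$.
If $\ord_3(x+d)\ge2$, then $x/d\equiv-1$ and $x(x-d)/d^2\equiv2\bmod3$,
which is impossible. So $\ord_3(x+d)\le0$ and $x/(x+d)\equiv1\bmod3$.
Hence $x$ is a square in $\Q_3$, and the square-free integer $a$ is
$1\bmod3$.

Now the positive odd divisors $1,3,3q,q$ of $6q$ are $1,3,5,7\bmod8$
respectively, so (i) and (ii) leave only the following candidates
for elements of $H_d$:
$$
\begin{array}{l|l}
  d=2  & (1,1)\\
  d=6  & (1,1),\ (-3,3)\\
  d=2q & (1,1),\ (-q,1)\\
  d=6q & (1,1),\ (-q,1),\ (-3,q),\ (3q,q).
\end{array}
$$
As $q\equiv1\bmod 3$, (iii) removes all but $(1,1)$ from the last row.
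Finally, $(-3,3)$ does lie in $H_6$, being the image of the point
$(-3,9)\in E_6(\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the rank modulo $n$ is a sum of local invariants, and take $q$ from
Lemma~\ref{relation}. Then
$$
  \rk E_2/\Q+\rk E_{6q}/\Q\equiv\rk E_6/\Q+\rk E_{2q}/\Q \mod n.
$$
By Lemma~\ref{ranks}, the left-hand side is 0 and the right-hand side is
1 or 2, so $n\le2$. A local formula for the rank in $\Z$ would reduce to one
modulo~3, so it cannot exist either.
\end{proof}

\section{Scope of the argument}

\begin{remark}
The proof uses the local formula only for the curves $E_d/\Q$. So there is
no such formula even for the quadratic twists of $y^2=x^3-x$ over~$\Q$.
We have not assumed that $\lambda$ vanishes at primes of good reduction:
the finite set of places where it is non-zero may depend on the curve in
any way.

One can instead fix a curve $E/\Q$ and let the number field vary.
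Theorems~9 and~13 of \cite{DD} exclude a local formula in that setting
for every $E$, assuming conjectures on twists. This is a different question,
and we do not address it.
\end{remark}

\begin{remark}
The curve $E_{2q}$ is known to have rank exactly 1, see \cite{Mon}.
So the two sides of the last congruence are 0 and 2, which is consistent
with the conjectural formula for $n=2$.
\end{remark}

\begin{remark}
Lemma \ref{relation} puts no restriction on the group $A$. So if $g\in A$ and
$2g\ne0$, the same proof shows that $(\rk E/K)\cdot g$ is not a sum of local
invariants. In particular, Theorem~\ref{main} remains true if the local terms
are allowed to have denominators, as in \cite[Remark~14]{DD}.
\end{remark}

\end{document}
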